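# The delocalization-localization transition and level repulsion in power-law random banded unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law random banded unitary matrices (PRBUM) are obtained by orthonormalizing a Gaussian matrix whose entries decay with exponent $\alpha$ beyond a bandwidth $b$. Numerical work by Bandyopadhyay and Gong placed their delocalization-localization transition near $\alpha=1$ and suggested an anomalous level repulsion exponent $1.73$. We treat both questions rigorously, for input matrices with independent complex entries. For $\alpha<1$ and every $b$, the eigenphase spacings obey Wigner-Dyson statistics and the eigenvectors have positive fractal dimension. For $\alpha>1$ and $b\le1/7$, the spacings are Poissonian and the eigenvectors are localized. In this range of $b$ the transition is therefore exactly at $\alpha=1$. For all $\alpha\le1$ and every $b$, level repulsion is exactly linear with time-reversal symmetry and exactly quadratic without it, uniformly in the matrix size.

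## 1 Introduction

The spectrum of a quantum system reflects the spatial structure of its eigenstates. Extended states are expected to give the level repulsion of Dyson's ensembles [1], and localized states to give Poisson statistics. The Hermitian power-law random banded matrix (PRBM) ensemble [2] is a standard model of the passage between the two. Its entries decay as $|x-y|^{-\alpha}$, and a nonlinear $\sigma$ model predicts a transition at $\alpha=1$.

Periodically driven systems call for a unitary counterpart. Bandyopadhyay, Wang and Gong [3] constructed one, the PRBUM ensemble, by applying Mezzadri's QR algorithm [4] to Gaussian matrices with power-law variances. Bandyopadhyay and Gong [5] studied it numerically. At $b=0.1$ their finite-size estimate of the transition point was $\alpha\simeq1.05$, and they argued for $\alpha=1$ in the limit. At $\alpha=1$ they fitted repulsion exponents $1.04$ and $1.73$, with and without time-reversal symmetry, and took the latter as evidence of anomalous repulsion.

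The rigorous results known to us concern other models. Anderson models with power-law hopping are localized at large disorder [6], and results at all disorder strengths have recently appeared in one dimension [7]. For Hermitian PRBM, Fan, Yang and Yin [8] proved lower bounds on localization lengths and universality in the delocalized phase. For $\alpha\ge1/2$ they require a bandwidth of at least $N^\epsilon$. Unitary operators with random phases and short-range hopping were treated in Ref. [9]. The QR factors of a boundedly invertible matrix inherit its decay [10], but the input matrices of PRBUM are not boundedly invertible as $N\to\infty$.

In this work we locate the PRBUM transition at fixed bandwidth and determine the repulsion exponent. For $\alpha\le1$ the main tool is a convexity bound on the logarithm of the density of the unitary factor. For $\alpha>1$ it is a recursion for scattering states in boxes with weakly transmitting ends.

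Several ingredients have earlier sources. Our counting estimate combines the resampling idea of Ref. [11] with size-bias concentration [12]. Deducing spacing statistics from a small Dirichlet form goes back to Ref. [13]. Our version uses a loop equation, as in Ref. [14], and optimal transport of log-gases, as in Ref. [15]. Related characterizations of the sine processes are given in Ref. [16]. Rare barriers and Hilbert-Schmidt resolvent bounds appear in Refs. [17] and [18].

Section 2 defines the ensembles and states the theorems. Sections 3 and 4 treat the eigenvectors for $\alpha<1$ and $\alpha>1$. Section 5 determines the level repulsion, Sec. 6 identifies the limiting spacing laws, and Sec. 7 concludes.

## 2 From Gaussian matrices to PRBUM ensembles

Let $Z$ be an $N\times N$ matrix of independent centered complex Gaussian variables with
$$\mathbb E|Z_{xy}|^2=v_{x-y},\qquad v_r=\big[1+(|r|/b)^{2\alpha}\big]^{-1}.\tag{1}$$
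Write $Z=QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal. PRBUM-CUE ($\beta=2$) is $U=Q$, and PRBUM-COE ($\beta=1$) is $U=Q^TQ$. The profile $v\equiv1$ gives Dyson's ensembles.

One point of convention needs comment. References [3,5] describe the input as Hermitian. However, Ref. [5] also reports a uniform eigenphase density as $\alpha$ varies, and relies on it to omit unfolding. These two statements are incompatible. A Hermitian input $H$ with variances (1) gives eigenphases of $Q$ satisfying
$$\frac1N\,\mathbb E\sum_j\sin^2\theta_j\le8\Big(\pi\sum_{r\ge1}v_r\Big)^{1/2}.\tag{2}$$
For $b=0.1$ this is below the uniform value $1/2$ once $\alpha\ge3/2$, and it tends to zero as $\alpha$ grows.

To see (2), let $h_x$ be the columns of $H$ and $\Sigma=\operatorname{diag}(\operatorname{sign}H_{xx})$. Comparing the columns of both $Q$ and $\Sigma$ with $h_x/\|h_x\|$ gives
$$\sum_j\sin^2\theta_j\le\|Q-\Sigma\|_{\rm HS}^2\le4\sum_x\log\frac{\|h_x\|^2}{R_{xx}|H_{xx}|}.$$
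Gaussian elimination gives $\prod R_{xx}=\prod|H_{xx}-c_x|$ with $c_x$ independent of $H_{xx}$, so $\mathbb E\sum\log R_{xx}\ge\mathbb E\sum\log|H_{xx}|$. Finally, bounding the density of $H_{xx}$ by $(2\pi)^{-1/2}$ gives $\mathbb E\log(\|h_x\|/|H_{xx}|)\le(\pi\sum_{r\ge1}v_r)^{1/2}$.

We therefore keep the independent entries of Mezzadri's algorithm and change only their variances, which makes the density exactly uniform. Our theorems concern this ensemble and make no claim for Hermitian input.

Choose an eigenphase $\theta_*$ uniformly at random, with normalized eigenvector $\phi_*$ and inverse participation ratio $P_2=\sum_x|\phi_*(x)|^4$. List the points $N(\theta_k-\theta_*)/2\pi$, extended $N$-periodically, as $\dots<\lambda_0=0<\lambda_1<\dots$. The spacings $d_j=\lambda_{j+1}-\lambda_j$ form a stationary sequence of mean one. Constants $c,C>0$ may depend on $\alpha$ and $b$ but not on $N$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

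**Theorem 1.** *Let $\beta\in\{1,2\}$.*

*(a) If $0<\alpha<1$ and $b>0$, then $\mathbb EP_2\le CN^{-c}$. For every $k$, the law of $(d_0,\dots,d_k)$ has the same limit as in Dyson's circular ensemble with the same $\beta$.*

*(b) Suppose that $\alpha>1$ and*
$$\frac{3\pi}{\sqrt2}\sum_{r\ge1}v_r^{3/4}<1.\tag{3}$$
*Then the spacings converge in law to independent exponential variables of mean one, and*
$$\lim_{L\to\infty}\sup_N\mathbb E\sum_{|x-y|>L}|\phi_*(x)|^2|\phi_*(y)|^2=0.\tag{4}$$

Condition (3) holds for every $\alpha>1$ when $b\le1/7$, since its left side is then at most $(3\pi/\sqrt2)\,7^{-3/2}\zeta(3/2)<0.95$. The pairs with $|x-y|\le L$ carry weight at most $(2L+1)P_2$, so (4) makes $1/P_2$ tight. Hence the fractal dimension of Ref. [5], taken as $D_2=\liminf(-\mathbb E\log P_2/\log N)$, is positive in case (a) and zero in case (b).

**Theorem 2.** *Let $\beta\in\{1,2\}$, $0<\alpha\le1$ and $b>0$. For all $N\ge3$ and $0<s\le1$,*
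$$c\,s^{\beta+1}\le\mathbb P(d_0\le s)\le C\,s^{\beta+1}.$$

We first record a structure common to all $\alpha$. The law of $Z$, and hence of $Q$, is invariant under multiplication by diagonal unitaries on either side. For eigenphases and moduli of eigenvector components, we may therefore replace $U$ by $DW$. Here $W$ is a copy of $U$, and $D$ is an independent diagonal matrix of independent uniform phases. For $\beta=1$ this uses the conjugacy of $D^{1/2}UD^{1/2}$ and $DU$. Since $Q$ has a density, almost surely the spectrum is simple and no eigenvector component vanishes.

Write $[N]=\{1,\dots,N\}$, let $1_B$ be the projection onto a set of sites $B$, and put $D_B=D1_B$. For a site $x$ and $|z|=1$, define
$$\psi(z)=(1-zD_{[N]\setminus x}W)^{-1}e_x,\qquad f(z)=z\,(W\psi(z))(x).$$
The inverse exists because no eigenvector vanishes at $x$. The vector $zDW\psi(z)$ agrees with $\psi(z)$ except at $x$, where its entry is $D_xf(z)$ instead of $1$. Unitarity gives
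$$\overline{f(z')}f(z)=1+(z\bar z'-1)\langle\psi(z'),\psi(z)\rangle.\tag{5}$$
Thus $|f|=1$, and $\arg f(e^{it})$ increases at rate $\|\psi(e^{it})\|^2$. The number $\bar z$ is an eigenvalue of $DW$ exactly when $D_xf(z)=1$, and its eigenvector is then $\psi(z)$.

**Lemma 1.** *Choose $x$ uniformly, and obtain $\widehat D$ from $D$ by replacing $D_x$ with $\overline{f(1)}$. Then $(\widehat DW,x)$ has the law of $(e^{-i\theta_*}DW,x_*)$, where $x_*$ is sampled from $|\phi_*|^2$. The spectra of $DW$ and $\widehat DW$ interlace.*

*Proof.* Fix $W$ and the phases off $x$, and write $D_x=e^{i\omega}$. The weight of choosing $x$ and the eigenvalue $e^{-it}$ is
$$N^{-1}\|\psi(e^{it})\|^{-2}\,d\omega/2\pi=N^{-1}dt/2\pi.$$
So $x_*$ and $\theta_*$ are uniform and independent of $W$ and the other phases. Rotating those phases by $-\theta_*$ preserves their law, and the phase at $x_*$ is then fixed by the presence of the eigenvalue $1$. Interlacing follows from the monotonicity of $\arg f$. ∎

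Let $n(J)$ and $\hat n(J)$ count the two spectra in an arc of length $|J|$, measured in units of $2\pi/N$. By rotation invariance,
$$\mathbb E[n(J)e^{an(J)}]=\int_J\mathbb Ee^{a\hat n(J-t)}dt.$$
Since $\hat n\le n+1$, this is at most $|J|e^a\mathbb Ee^{an(J)}$ for $a>0$, and at least that for $a<0$. Integration in $a$ yields
$$\mathbb Ee^{an(J)}\le\exp\big(|J|(e^a-1)\big),\qquad a\in\mathbb R.\tag{6}$$
In particular $\operatorname{Var}n(J)\le|J|$, and for $1\le j\le N$,
$$\mathbb P(|\lambda_j-j|>t)\le Ce^{-ct^2/(j+t)},\qquad\mathbb P(\lambda_j\le t)\le(et/j)^j.\tag{7}$$
We use two further consequences freely. The sum of a function over either spectrum has $L^q$ norm at most $C_q$ times the sum of its maximal moduli over $N$ unit arcs. The sums over the two spectra differ by at most the total variation of the function.

## 3 Fractal dimension of PRBUM eigenvectors for $\alpha<1$

The density of $Z$ is proportional to $e^{-\mathcal E}$, where $\mathcal E=\langle Z,Z\rangle_v$ and $\langle A,B\rangle_v=\sum\bar A_{xy}B_{xy}/v_{x-y}$. Let $v_{\min}$ be the smallest variance, and put
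$$Y_{xy}=Z_{xy}/v_{x-y},\qquad M=3v_{\min}^{-1}ZZ^*+v_{\min}YY^*.$$
For anti-Hermitian $A$, at $t=0$,
$$\big|\partial_t^2\mathcal E(e^{tA}Z)\big|\le2v_{\min}^{-1}\|AZ\|_{\rm HS}^2+2\|AY\|_{\rm HS}\|AZ\|_{\rm HS}\le\operatorname{Tr}(A^*AM).\tag{8}$$
Let $\sigma=\max_x\sum_yv_{x-y}$. Summing each Wick pairing along a spanning tree gives $\mathbb E\operatorname{Tr}(ZZ^*)^q\le q!N\sigma^q$. The entries of $\sqrt{v_{\min}}\,Y$ have variance at most one, so the same bound holds for that matrix with $N$ in place of $\sigma$. For $\alpha\le1$ we have $\sigma/v_{\min}\le CN^{1+\alpha}$, and therefore
$$\mathbb E\operatorname{Tr}M^q\le C_qN^{1+(1+\alpha)q}.\tag{9}$$

Lebesgue measure in $Z$ is the product of Haar measure in $Q$ and a measure in $R$. Write
$$Q=V_1\Omega V_2,\qquad\Omega=\operatorname{diag}(e^{i\beta\theta_j/2}),\qquad\theta_j\in\mathbb R/4\pi\mathbb Z.$$
Here $V_2=V_1^*\in\mathrm U(N)$ for $\beta=2$, and $V_1,V_2\in\mathrm O(N)$ for $\beta=1$. Then $U$ has eigenphases $\theta_j$ and eigenvectors $\phi_j=V_2^*e_j$. By the Jacobian of the circular ensembles [1], the joint density of $(\theta,V_1,V_2,R)$ is proportional to
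$$\Delta^\beta e^{-\mathcal E},\qquad\Delta=\prod_{j<k}\Big|\sin\frac{\theta_j-\theta_k}2\Big|.\tag{10}$$
The labels are exchangeable, so $\theta_1$ can serve as $\theta_*$. Let $\Pi_j$ be the projection onto $V_1e_j$. Only the part $\Pi_jZ$ of $Z$ depends on $\theta_j$.

The eigenphases have density $p\Delta^\beta$, where $p$ is smooth, positive, symmetric, $2\pi$-periodic and rotation invariant. Put
$$F_j=\partial_j\log p=-\mathbb E[\partial_j\mathcal E\mid\theta],\qquad K=\mathbb E[\|M\|\mid\theta].$$
For any smooth vector field $u(\theta)$, integration by parts gives
$$\mathbb E\Big[\sum_j(\partial_ju_j+F_ju_j)+\frac\beta2\sum_{j<k}(u_j-u_k)\cot\frac{\theta_j-\theta_k}2\Big]=0.\tag{11}$$

Now let $\alpha<1$, and set
$$\varepsilon=N^{-(1-\alpha)/5},\qquad m=\lfloor\varepsilon^{-1/3}\rfloor.$$
Taking $q$ large in (9) gives $\|K\|_2\le C\varepsilon^4N^2$. The next lemma says that the force $F_j$ is much smaller than the repulsion between neighboring eigenphases, which is of order $N$.

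**Lemma 2.** $\|F_1\|_2\le C\varepsilon N$.

*Proof.* Integrate $\exp[-\mathcal E(V_1e^{tA}\Omega V_2R)]$ over $V_1,V_2,R$. Up to a constant, the result is $p$ evaluated at the eigenphases belonging to $Q=e^{tA}\Omega$. The second derivative of its logarithm is a variance minus the conditional mean of $\partial_t^2\mathcal E$. By (8), it is at least $-K\|A\|_{\rm HS}^2$ at $t=0$.

Let $E_{jk}$ denote matrix units. The choice $A=\frac{i\beta}2E_{jj}$ shifts $\theta_j$ by $t$. The choice $A=\frac{i\beta}2(E_{jk}+E_{kj})$ preserves the determinant of the corresponding $2\times2$ block of $U$ and multiplies its trace by $\cos t$. Then $y=(\theta_j-\theta_k)/2$ moves according to $\cos y(t)=\cos t\cos y$, so $y'(0)=0$ and $y''(0)=\cot y$. These two choices give
$$\partial_jF_j\ge-K,\qquad(F_j-F_k)\cot\frac{\theta_j-\theta_k}2\ge-2K.\tag{12}$$

For $1/N\le\eta\le1$, define
$$h(\theta)=\cot\frac{\theta-i\eta}2=\frac{\sin\theta+i\sinh\eta}{\cosh\eta-\cos\theta},\qquad w(\theta)=\frac{\cosh\eta-1}{\cosh\eta-\cos\theta}.$$
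They satisfy
$$\cot(\theta/2)=w(\theta)\cot(\theta/2)+\operatorname{Re}h(\theta).\tag{13}$$
On $[-\pi,\pi]$, each of $|h|^2$, $|h'|$ and $w/\eta^2$ is at most $C(\eta+|\theta|)^{-2}$.

Let $S=\sum_kh(\theta_k)$ and $S_j=\sum_kh(\theta_k-\theta_j)$. The mean of $h$ is $i$. Summation by parts and $\operatorname{Var}n(J)\le|J|$ give
$$\|S-iN\|_2\le\int_{-\pi}^\pi|h'(\theta)|\sqrt{N|\theta|}\,d\theta\le C\sqrt{N/\eta}.$$
Replacing $S$ by $S_1$ costs at most $C/\eta$, so the same bound holds for $S_1$.

Take $u=F$ in (11), split the cotangent by (13), and apply (12) to the part containing $w$. After division by $N$,
$$\|F_1\|_2^2\le C\,\mathbb E\Big[K\sum_kw(\theta_k-\theta_1)\Big]+\mathbb E|F_1\operatorname{Re}S_1|\le C\varepsilon^4N^3\eta+C\|F_1\|_2\sqrt{N/\eta}.$$
The choice $\eta=1/(\varepsilon^2N)$ proves the lemma. ∎

*Proof of the eigenvector bound in Theorem 1(a).* Condition on $\theta$ and fix $j\ne k$. For $\beta=1$, a shift of $\theta_k$ by $2\pi$ is absorbed by a sign in $V_1$. We may thus assume that $\omega=\Omega_{kk}/\Omega_{jj}$ has $|1-\omega|$ at most the distance between the two eigenphases.

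Let $\mathcal D$ be the derivative along $(V_1e^{tA},e^{-tA}V_2)$, with $A=E_{jk}-E_{kj}$. This flow preserves Haar measure and rotates $\phi_j$ into $\phi_k$. Hence $\mathbb E[\mathcal DG\mid\theta]=\mathbb E[G\,\mathcal D\mathcal E\mid\theta]$ for smooth $G$ of polynomial growth. Direct differentiation gives
$$\|\mathcal DZ\|_{\rm HS}^2\le2|1-\omega|^2\|Z\|^2,\qquad\mathcal D^2Z=-2(1-\omega)\Pi_jZ-2(1-\bar\omega)\Pi_kZ.$$
We also have $|\langle Z,\Pi_jZ\rangle_v|\le\|M\|$ and $\partial_j\mathcal E=-\beta\operatorname{Im}\langle Z,\Pi_jZ\rangle_v$. Therefore
$$\mathbb E[(\mathcal D\mathcal E)^2\mid\theta]=\mathbb E[\mathcal D^2\mathcal E\mid\theta]\le C|1-\omega|^2K+C|1-\omega|(|F_j|+|F_k|).$$
Take $\theta_j=\theta_*$, and let $\theta_k$ be one of the next $m$ eigenphases. By (7) and Lemma 2, the right side has mean at most $C(m^2\varepsilon^4+m\varepsilon)\le C\varepsilon^{2/3}$.

Differentiating $\sum_x|\phi_j(x)\cos t\pm\phi_k(x)\sin t|^4$ gives
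$$|\mathcal DP_2|\le4,\qquad\mathcal D^2P_2\le12\sum_x|\phi_j(x)\phi_k(x)|^2-4P_2.$$
The choice $G=\mathcal DP_2$ now yields
$$\mathbb EP_2\le3\,\mathbb E\sum_x|\phi_j(x)\phi_k(x)|^2+C\varepsilon^{1/3}.$$
Average over the $m$ choices of $k$ and use $\sum_k|\phi_k(x)|^2=1$. This gives $\mathbb EP_2\le C\varepsilon^{1/3}$. ∎

## 4 Does localization hold for every $\alpha>1$?

We assume $\alpha>1$ and (3) throughout this section. The first task is to show that orthonormalization preserves enough decay. Fix $\gamma>0$ with $1+5\gamma<\min(\alpha,2)$. The coupling across the cut between sites $j$ and $j+1$ is measured by $\Phi_j=\|[W,1_{[j]}]\|_{\rm HS}$. We set $\Phi_j=0$ for $j\le0$ and $j\ge N$.

**Lemma 3.** *We have $\mathbb E\Phi_j^2\le C$ and*
$$\mathbb E\sum_{x,y}|x-y|^{1+4\gamma}|W_{xy}|^2\le CN.\tag{14}$$
*For any set $J$ of $L\ge3$ consecutive integers,*
$$\mathbb P\Big(\min_{j\in J}\Phi_j>C(\log L)^{-c}\Big)\le C(\log L)^{-c}.\tag{15}$$

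*Proof.* It suffices to treat $W=Q$. Indeed, $\|[Q^TQ,A]\|_{\rm HS}\le2\|[Q,A]\|_{\rm HS}$ for diagonal $A$, and the sum in (14) is a constant multiple of $\int_0^\infty\|[W,\operatorname{diag}(e^{itx})]\|_{\rm HS}^2\,t^{-2-4\gamma}dt$.

*Inverses of submatrices.* Let $G^B$ be the inverse of the principal submatrix $Z_B$. Fix $y\in B$ and put $\mu_k=|G^B_{ky}/G^B_{yy}|^2$. The Schur formulas read
$$\frac{G^B_{ky}}{G^B_{yy}}=-\sum_{l\in B\setminus y}G^{B\setminus y}_{kl}Z_{ly}\quad(k\ne y),\qquad\frac1{G^B_{yy}}=\sum_{k\in B}Z_{yk}\frac{G^B_{ky}}{G^B_{yy}}.$$
The ratios do not depend on row $y$. Consequently
$$|G^B_{ky}|^2=\frac{\mu_k}{\chi\sum_lv_{l-y}\mu_l},\tag{16}$$
where $\chi$ is a standard exponential variable independent of $\mu$. The sum in the denominator is at least one, so $\mathbb E|G^B_{ky}|^{3/2}\le\Gamma(1/4)\,\mathbb E\mu_k^{3/4}$. Averaging the first Schur formula over column $y$ gives, for $k\ne y$,
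$$\mathbb E\mu_k^{3/4}\le\Gamma(7/4)\sum_{l\in B\setminus y}v_{l-y}^{3/4}\,\mathbb E|G^{B\setminus y}_{kl}|^{3/2}.$$

Put $q_0=0$ and $q_r=\Gamma(1/4)\Gamma(7/4)v_r^{3/4}$ for $r\ne0$. Condition (3) says that $\bar q=\sum_rq_r<1$. We iterate the last two bounds as in Ref. [6]. Since $q^{*n}(r)\le n\bar q^{\,n-1}\max_{|l|\ge|r|/n}q_l$, we obtain
$$\mathbb E\mu_k^{3/4}\le\sum_{n\ge0}q^{*n}(k-y)\le C(1+|k-y|)^{-3\alpha/2}.$$
By (16), $\chi|G^B_{ky}|^2\le\min(\mu_k,1/v_{k-y})\le\mu_k^{3/4}v_{k-y}^{-1/4}$. Hence
$$\mathbb E\big[\chi|G^B_{ky}|^2\big]\le C(1+|k-y|)^{-\alpha}.\tag{17}$$

*Decay of $Q$.* The first $j$ columns of $Q$ span the graph of $X=Z_{(j,N]\times[j]}\,G^{[j]}$. Given $Z_{[j]}$, this matrix is centered Gaussian. Let $X_r$ consist of its rows $i>j+r$, and put
$$V_y(r)=\mathbb E\big[\|X_re_y\|^2\mid Z_{[j]}\big]\le C\sum_{k\le j}(j+r+1-k)^{1-2\alpha}|G^{[j]}_{ky}|^2.$$
Since $2\alpha-1>\alpha>1$, Eq. (17) gives $\mathbb E[\chi V_y(r)]\le C(j+r+1-y)^{-\alpha}$. The variable $\chi V_y(r)$ is independent of $\chi$. With $\nu=(1+5\gamma)/\alpha<1$, it follows that
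$$\mathbb EV_y(r)^\nu\le C(j+r+1-y)^{-1-5\gamma}.\tag{18}$$
The same bound holds for $\mathbb E\min(1,\|X_re_y\|^2)$.

Let $\Pi$ be the projection onto the graph. For $y\le j$ we have $(1-\Pi)_{yy}\le\min(1,\|Xe_y\|^2)$. Also,
$$\sum_{i>j+r}\Pi_{ii}=\operatorname{Tr}X_r(1+X^*X)^{-1}X_r^*\le\operatorname{Tr}\frac{X_r^*X_r}{1+X_r^*X_r}\le\sum_y\min(1,\|X_re_y\|^2).$$
Since $\Pi_{ii}=\sum_{k\le j}|Q_{ik}|^2$, we conclude that
$$\mathbb E\sum_{i>j+r,\ k\le j}|Q_{ik}|^2+\mathbb E\sum_{i\le j-r,\ k>j}|Q_{ik}|^2\le C(1+r)^{-5\gamma}.$$
The case $r=0$ bounds $\mathbb E\Phi_j^2$. Summing over $j$ gives $\mathbb E\sum(|x-y|-r)_+|Q_{xy}|^2\le CN(1+r)^{-5\gamma}$, and summing over dyadic $r$ gives (14).

*Weak cuts.* The two off-diagonal blocks of a unitary matrix have equal Hilbert-Schmidt norm, so $\Phi_j^2\le2\|X\|_{\rm HS}^2$. We may assume that $L$ is large and $J\subset[N-1]$. Set $r=\lceil(\log L)^{1/3}\rceil$, $\delta=r^{-\gamma}$ and $\ell=\lfloor\sqrt L\rfloor$. Select $\lfloor L^\gamma\rfloor$ cuts in $J$, spaced $\ell$ apart. By (18), all of them satisfy $\|X_\ell\|_{\rm HS}^2\le\delta$, except with probability $CL^{-\gamma}$.

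Call a cut $j$ regular if
$$\sum_yV_y(0)\le r,\qquad\sum_yV_y(r)+\sum_{y\le j-r}V_y(0)\le\delta.$$
This depends only on $Z_{[j]}$, and by (18) it fails with probability at most $Cr^{-c}$. By Markov's inequality, at least half of the selected cuts are regular, except with probability $Cr^{-c}$.

At a regular cut, condition on $Z_{[j]}$ and let $X'$ consist of the rows $j<i\le j+\ell$ of $X$. Split $X'$ into its conditional mean given the corner $\{i\le j+r,\ y>j-r\}$ and an independent remainder. The first part has at most $r^2$ independent complex Gaussian coordinates and total variance at most $r$. The remainder has total variance at most $\delta$. Thus
$$\mathbb P\big(\|X'\|_{\rm HS}\le3\sqrt\delta\mid Z_{[j]}\big)\ge\tfrac34(\delta/2r)^{r^2}=L^{-o(1)}.$$
This event is determined by $Z_{[j+\ell]}$, so we may condition successively. The probability that at least half the cuts are regular and all of these fail is at most $\exp(-L^{\gamma-o(1)})$. Outside the exceptional events, some cut has $\Phi_j\le C\sqrt\delta$, which is (15). ∎

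We next approximate $\psi(1)$ by states in finite boxes. For an interval $B\ni x$, let $\psi_B=(1-D_{B\setminus x}W)^{-1}e_x$. This vector is defined almost surely and is supported in $B$.

**Lemma 4.** *Fix $W$, intervals $x\in B\subset B'$ and a matrix $A$. Then*
$$\|A(\psi_{B'}-\psi_B)\|\le\xi\,\|A1_{B'}\|_{\rm HS}\,\|1_{B^c}W\psi_B\|,$$
*where $\xi$ is a function of $D$ and $\mathbb E\xi^{1/2}$ is bounded by an absolute constant.*

*Proof.* For a contraction $T$, the function $g(z)=\langle u,(1-zT)^{-1}u\rangle$ has positive real part in the unit disc. Hence $|g|^{1/2}\le\sqrt2\operatorname{Re}g^{1/2}$. The mean value property and polarization give Kolmogorov's bound
$$\int_{|z|=1}|\langle u',(1-zT)^{-1}u\rangle|^{1/2}|dz|\le C(\|u\|\|u'\|)^{1/2}.$$
Take for $u'$ the image of a standard Gaussian vector under the adjoint of a matrix $A'$, and average. We obtain
$$\int_{|z|=1}\|A'(1-zT)^{-1}u\|^{1/2}|dz|\le C(\|A'\|_{\rm HS}\|u\|)^{1/2}.\tag{19}$$

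Now put $J=B'\setminus B$, $T=D_{B\setminus x}W$ and $\Psi=(1-T)^{-1}1_J$. The resolvent identity gives
$$\psi_{B'}-\psi_B=\Psi(1-D_JW\Psi)^{-1}D_JW\psi_B.$$
For $u$ supported in $J$ we have $\|\Psi u\|^2=\|u\|^2+\|1_{B\setminus x}W\Psi u\|^2$. Unitarity of $W$ then shows that $D_JW\Psi$ is a contraction.

Averaging over a common phase of $D_J$ and using (19), we bound the conditional half-moment by $C(\|A\Psi\|_{\rm HS}\|1_{B^c}W\psi_B\|)^{1/2}$. Averaging over a common phase of $D_{B\setminus x}$ gives
$$\mathbb E\Psi\Psi^*\le\sum_{n\ge0}T^n1_JT^{*n}\le\sum_{n\ge0}T^n(1-TT^*)T^{*n}\le1.$$
Since $\Psi=1_{B'}\Psi$, we have $\mathbb E\|A\Psi\|_{\rm HS}^2\le\|A1_{B'}\|_{\rm HS}^2$, and the lemma follows. ∎

*Proof of (4).* Choose $x$ uniformly, and put $L_n=4^n$ and $B_0=\{x\}$. For $n\ge1$, let $B_n=(j_-,j_+]\cap[N]$, where $j_\pm$ minimizes $\Phi_j$ over $L_n\le\pm(j-x)\le2L_n$. These boxes are nested and independent of $D$. Write
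$$\psi_n=\psi_{B_n},\qquad t_n=\|1_{B_n^c}W\psi_n\|,\qquad a_{nk}=\|1_{B_n^c}W1_{B_k}\|_{\rm HS}.$$
For $k<n$, the distance from $B_k$ to $B_n^c$ is at least $L_n/2$. Hence (14), averaged over $x$, gives $\mathbb Ea_{nk}^2\le CL_kL_n^{-1-4\gamma}$. Also $a_{nn}\le\Phi_{j_-}+\Phi_{j_+}$. By Lemma 3, $\mathbb Ea_{nn}^2\le C$, and $a_{nn}\le Cn^{-c}$ except with probability $Cn^{-c}$.

Expand $\psi_n$ in its increments and apply Lemma 4 with $A=1_{B_n^c}W$. With $t_{-1}=\xi_{n0}=1$,
$$t_n\le\sum_{k=0}^n\xi_{nk}a_{nk}t_{k-1}.$$
Thus $\tau_n=L_n^{1/2+\gamma}t_n$ satisfies
$$\tau_n\le\Xi_n\max_{k<n}\tau_k,\qquad\Xi_n=\sum_{k=0}^n\xi_{nk}a_{nk}(L_n/L_{k-1})^{1/2+\gamma}.$$
A term with $k<n$ has half-moment at most $C(L_nL_k)^{-\gamma/2}$. Together with the bounds on $a_{nn}$, this gives $\mathbb E\Xi_n^{1/2}\le C$ and $\mathbb P(\Xi_n>1)\le Cn^{-c}$. By the Cauchy-Schwarz inequality, $\mathbb E\log_+\Xi_n\le Cn^{-c}$ for some $c\in(0,1)$.

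Since $\tau_{-1},\tau_0\le1$, we have $\log\tau_n\le\sum_{k=1}^n\log_+\Xi_k$. Apply Markov's inequality to this increasing sum when $n$ is a power of two. With probability at least $1-Cn_0^{-c}$, we get $\tau_n\le L_n^{\gamma/2}$ for all $n\ge n_0$.

On this event, Lemma 4 with $A=1$ gives $\|\psi_{n+1}-\psi_n\|\le C\xi_nL_n^{-\gamma/2}$. These bounds have summable half-moments, and $\psi_n=\psi(1)$ once $B_n=[N]$. Therefore
$$\|\psi(1)-\psi_n\|\to0\quad\text{in probability as }n\to\infty,\text{ uniformly in }N.\tag{20}$$
By Lemma 1 and $\|\psi(1)\|\ge1$, the expectation in (4) is at most $\mathbb E\min(1,\|\psi(1)-\psi_n\|^2)$ when $L\ge2L_n$. ∎

## 5 Level repulsion of PRBUM eigenphases

We now prove Theorem 2, so $\alpha\le1$. Use the coordinates (10), put $t_k=N\theta_k/2\pi$, and measure distances modulo $N$. Condition on all variables except $t_1$. Its conditional density is
$$\rho(t)\propto e^{-\mathcal E(t)}\prod_{k\ge2}|\sin(\pi(t-t_k)/N)|^\beta,\qquad\mathcal E(t)=\text{const}+2\operatorname{Re}(a\,e^{i\pi\beta t/N}),$$
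where $|a|=|\langle Z-\Pi_1Z,\Pi_1Z\rangle_v|\le\operatorname{Tr}(\Pi_1M)$. Hence $|\mathcal E''|\le\kappa:=8\pi^2|a|/N^2$, and $\kappa$ does not depend on $t_1$. Exchangeability and (9) give
$$\mathbb E\kappa^q\le C_qN^{-2q-1}\,\mathbb E\operatorname{Tr}M^q\le C_q.$$
This is where the condition $\alpha\le1$ enters. Define
$$\delta(t)=\min_{k\ge2}|t-t_k|,\qquad\mathcal N(t)=\sum_{k\ge2}\frac1{1+|t-t_k|^2}.$$
By (6), interlacing and Hölder's inequality, every exponential moment of $\mathcal N(t_1)$ is bounded uniformly in $N$.

*Upper bound.* Let $\ell=(1+\kappa)^{-1/2}$. For $0<|y|\le N/2$,
$$\frac1{2\ell}\int_{-\ell}^\ell\log\left|\frac{\sin(\pi(y+u)/N)}{\sin(\pi y/N)}\right|du\ge\log_+\frac\ell{|y|}-\frac C{1+y^2}.$$
For $|y|\ge2\ell$ this follows from Taylor's formula, because the linear term averages to zero. For $|y|<2\ell$ it follows by comparing the sine with its argument. Similarly, the average of $\mathcal E(t+u)-\mathcal E(t)$ is at most $\kappa\ell^2\le1$. Jensen's inequality therefore gives
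$$\rho(t)\le C\Big(\frac{\delta(t)}\ell\Big)^\beta e^{C\mathcal N(t)}\frac1{2\ell}\int_{|t'-t|\le\ell}\rho(t')\,dt'.$$
Integrate over $\{\delta(t)\le s\}$. For a given $t'$, the contributing values of $t$ have measure at most $Cs\,\mathcal N(t')$ and satisfy $\mathcal N(t)\le3\mathcal N(t')$. Hence
$$\mathbb P(d_0\le s)\le Cs^{\beta+1}\,\mathbb E\big[\ell^{-\beta-1}e^{C\mathcal N(t_1)}\big]\le Cs^{\beta+1}.$$

*Lower bound.* Each position $t$ of the first point determines spacings $d_{-1},d_0,d_1$ around it. Call $t$ good if
$$d_{-1},d_0,d_1\ge2s_0,\qquad d_0,\ \kappa,\ \mathcal N(t)\le A,\qquad\rho(t-s_0)\le A\rho(t).$$
The last condition fails with probability at most $1/A$, since $\int\rho(t-s_0)dt=1$. By the upper bound and Markov's inequality, we can fix $s_0$ and $A$, independent of $N$, so that $t_1$ is good with probability at least $1/2$.

For good $t$, consider
$$g(u)=\log\rho(t+u)-\beta\log(d_0-u),\qquad-s_0\le u<d_0.$$
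The singularity at the next point $t_+=t+d_0$ has been removed, and all other points remain at distance at least $s_0$. So $|g''|\le C$. Since $g(-s_0)\le g(0)+\log A$, we get $g'(0)\ge-C$, and then $g\ge g(0)-C$ on $[0,d_0)$. This means
$$\rho(t_+-u)\ge c\,u^\beta\rho(t),\qquad0<u\le s_0.$$
In each gap between conditioned points, the good positions lie within distance $A$ of the right end $t_+$. Thus, for $s\le s_0$, the integral $\int_0^s\rho(t_+-u)du$ is at least $cs^{\beta+1}$ times the probability of the good positions in that gap. Summing over gaps and removing the conditioning gives $\mathbb P(d_0\le s)\ge cs^{\beta+1}$. Monotonicity extends the bound to $s\le1$. ∎

## 6 Spectral behavior on the two sides of the transition

It remains to prove the spacing laws in Theorem 1.

*Proof of Wigner-Dyson statistics for $\alpha<1$.* We use the notation of Sec. 3. All estimates from Secs. 2, 3 and 5 also hold for $v\equiv1$, that is, for Dyson's ensemble.

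*Rigidity.* Write $h_j=h(\theta_j)$. We have
$$(h_j-h_k)\cot\frac{\theta_j-\theta_k}2=-(1+h_jh_k),\qquad h_j'=-\tfrac12(1+h_j^2).$$
Apply (11) with $u_j=Xh_j$ and $X=\overline{(S-iN)}/(S+iN)$. This gives
$$\frac\beta4\,\mathbb E|S-iN|^2=\mathbb E\sum_j\Big[\big(1-\tfrac\beta2\big)Xh_j'+XF_jh_j+h_j\partial_jX\Big].$$
Since $\operatorname{Im}S>0$, we have $|X|\le\min(1,|S-iN|/N)$ and $|\partial_jX|\le2|h_j'|/N$. The three terms are thus bounded by
$$C\|S-iN\|_2/\eta,\qquad C\varepsilon N^2\log N,\qquad C/\eta^2.$$
For the second we used Lemma 2 and rotation invariance. Together with interlacing, this yields
$$\|S-iN\|_2+\|S_1-iN\|_2\le C/\eta\qquad\text{for }1\le N\eta\le m.\tag{21}$$

Smooth the centered counting function with the Poisson kernel $\operatorname{Im}h/2\pi$. Because $\operatorname{Var}n(J)\le|J|$, this changes its value at any point by at most $C\sqrt{N\eta}$ in $L^2$. By (21), the smoothed function has derivative at most $C/\eta$ in $L^2$. Choosing $N\eta=m^{2/3}$ gives $\operatorname{Var}n(J)\le Cm^{2/3}$ for $|J|\le2m$.

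Hence $\mathbb P(|\lambda_j-j|>t)\le Cm^{2/3}/t^2$ for $1\le j\le m$ and $t\le m$. We use this for $t\le\sqrt m\log m$, and (7) for larger $t$. The third moment is then at most $Cm^{7/6}\log m$, so
$$\|\lambda_j-j\|_3\le Cm^{2/5},\qquad1\le j\le m.\tag{22}$$

*Screening.* Now take $N\eta=\sqrt m$. The vector $(\lambda_1,\dots,\lambda_{N-1})$ has density $\rho\propto p\Delta^\beta$ on the ordered simplex. Extended by zero, this density is Lipschitz. By (13),
$$\partial_j\log\rho=\sum_{k\ne j}g(\lambda_j-\lambda_k)+r_j,\qquad g(t)=\frac{\pi\beta}N\cot\Big(\frac{\pi t}N\Big)\,w\Big(\frac{2\pi t}N\Big),\tag{23}$$
where $k$ runs over $0,\dots,N-1$ and $r_j=(2\pi F_j-\pi\beta\operatorname{Re}S_j)/N$. Lemma 2 and (21) give $\|r_j\|_2\le C/\sqrt m$.

The function $g$ is odd and decreasing on $(0,N)$. It satisfies $|g(t)|\le C\min(|t|^{-1},m|t|^{-3})$, with distance taken modulo $N$. If $j$ and $k$ have cyclic distance $l$, then
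$$\|g(\lambda_j-\lambda_k)\|_{3/2}\le C\min(l^{-1},ml^{-3}).$$
This follows from (7) for $l\ge6$ and from Theorem 2 for $l\le5$. At most $2l$ such pairs join $[m]$ to its complement. Let $\tilde r_j$ be $r_j$ plus the terms of (23) with $k\notin[m]$. Then
$$\sum_{j=1}^m\|\tilde r_j\|_{3/2}\le C\sqrt m.\tag{24}$$

*Comparison with Dyson's ensemble.* Let $\rho_0$ and $\rho_1$ be the densities of $(\lambda_1,\dots,\lambda_m)$ in PRBUM and in Dyson's ensemble. Both are Lipschitz and compactly supported. By the theorems of Brenier and McCann [19], the gradient $T$ of a convex function transports $\rho_0$ to $\rho_1$. Its derivative $\nabla T$ exists and is positive definite $\rho_0$-almost everywhere. The inverse map is also a convex gradient, with derivative $(\nabla T)^{-1}$.

The singular part of $\operatorname{div}T$ is nonnegative, so integration by parts gives
$$\int\nabla\rho_0\cdot(\lambda-T\lambda)\,d\lambda\ge\mathbb E\operatorname{Tr}\nabla T-m.$$
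Add the corresponding inequality for the inverse, and use $a+a^{-1}\ge2$. Under the coupling $\lambda'=T\lambda$,
$$\mathbb E\big[(\nabla\log\rho_0(\lambda)-\nabla\log\rho_1(\lambda'))\cdot(\lambda-\lambda')\big]\ge0.$$

Complete the two configurations by sampling their remaining points from the respective conditional laws. A marginal logarithmic gradient is the conditional mean of the full one, so we may insert (23). Since $g$ is odd and decreasing, every pair inside $[m]$ makes a nonpositive contribution. Keeping only neighboring pairs, and using (22), (24) and Hölder's inequality, we find
$$\mathbb E\sum_{j=1}^{m-1}|g(d_j)-g(d_j')|\,|d_j-d_j'|\le Cm^{2/5}m^{1/2}=o(m).$$
For fixed $A$ and large $N$, we have $-g'\ge1/(2A^2)$ on $(0,A]$. A spacing exceeds $A$ with probability at most $1/A$. Hence $d_j-d_j'\to0$ in probability for uniformly chosen $j<m$. The same holds simultaneously for the next $k$ spacings. Stationarity of both sequences completes the proof of Theorem 1(a). ∎

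*Proof of Poisson statistics for $\alpha>1$.* We return to the setting of Sec. 4. Let $\psi_n(z)$ be $\psi_n$ with $D$ replaced by $zD$. The law of $\psi(z)-\psi_n(z)$ does not depend on $z$, so (20) applies to it. With $T=D_{B_n\setminus x}W1_{B_n}$,
$$\psi_n(z)-\psi_n(1)=(z-1)(1-zT)^{-1}T(1-T)^{-1}e_x.$$
For fixed $n$ these resolvents act in bounded dimension, and their norms are tight by (19). Thus $\|\psi(1)\|$ is tight, and $\psi(z)-\psi(1)\to0$ in probability as $z\to1$, uniformly in $N$.

Let $\Theta(u)\in[0,2\pi)$ be the argument of $\overline{f(1)}f(e^{2\pi iu/N})$. For fixed $u>0$, Eq. (5) shows that this number equals
$$1+\frac{2\pi iu}N\big(\|\psi(1)\|^2+o(1)\big)$$
in probability. It approaches $1$ from the upper half-plane, so $\Theta(u)\to0$ in probability.

Read the circle clockwise, in units of $2\pi/N$. The eigenphases of $\widehat DW$ are the zeros $0=u_0<u_1<\cdots$ of $\Theta$. Those of $DW$ are the points $u_j'\in(u_{j-1},u_j)$ at which $\Theta$ equals $\omega=-\arg(D_xf(1))\in[0,2\pi)$. The variable $\omega$ is uniform and independent of $\Theta$, and $\Theta\ge\omega$ on $[u_j',u_j)$. For every $A$,
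$$\mathbb E\,\big|\{u\in(0,A):\Theta(u)\ge\omega\}\big|=\frac1{2\pi}\int_0^A\mathbb E\Theta(u)\,du\to0.$$
Since $\mathbb Eu_j=j$, it follows that $u_j-u_j'\to0$ in probability.

Put $s_j=u_j-u_{j-1}$. By Lemma 1, this is the spacing sequence in reverse order. Rotation invariance gives, for bounded continuous $G$,
$$\mathbb E\,G(u_1',u_2'-u_1',\dots,u_k'-u_{k-1}')=\mathbb E\int_0^{s_1}G(u,s_2,\dots,s_k)\,du.$$
Take $G$ exponential, and let $\mathcal L$ be the Laplace transform of any subsequential limit of $(s_1,\dots,s_k)$. For $a_1>0$ we obtain
$$\mathcal L(a_1,\dots,a_k)=\frac{\mathcal L(0,a_2,\dots,a_k)-\mathcal L(a_1,\dots,a_k)}{a_1}.$$
Stationarity and induction give $\mathcal L=\prod_j(1+a_j)^{-1}$. This completes the proof of Theorem 1(b). ∎

## 7 Concluding remarks

For the ensembles of Sec. 2 with $b\le1/7$, the eigenvectors and the eigenphases both change character at exactly $\alpha=1$. This range includes the value $b=0.1$ at which Ref. [5] located the transition numerically. At the transition point, and for every $b$, the probability of a spacing below $s$ is of order $s^2$ for PRBUM-COE and $s^3$ for PRBUM-CUE. A fitted exponent such as $1.73$ can describe a finite window of spacings. It cannot be the repulsion exponent, either at finite $N$ or in any limit $N\to\infty$.

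Three questions remain open. We have not proved localization when $\alpha>1$ but (3) fails. For $\alpha<1$ we obtain $D_2>0$, whereas the numerical data suggest $D_2=1$. At $\alpha=1$, Theorem 2 excludes Poisson statistics but does not identify the full spacing distribution or the fractal dimension.

## References

1. F. J. Dyson, J. Math. Phys. **3**, 140 (1962); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).
2. A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).
3. J. N. Bandyopadhyay, J. Wang, J. Gong, arXiv:0910.4423.
4. F. Mezzadri, Notices Amer. Math. Soc. **54**, 592 (2007).
5. J. N. Bandyopadhyay, J. Gong, Eur. Phys. J. B **85** (2012), arXiv:1209.0373.
6. M. Aizenman, S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
7. H. Jiang, Y. Shi, arXiv:2611.02724.
8. J. Fan, F. Yang, J. Yin, arXiv:2604.12248.
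9. A. Joye, Lett. Math. Phys. **72**, 51 (2005); E. Hamza, A. Joye, G. Stolz, arXiv:math-ph/0504075.
10. I. Krishtal, T. Strohmer, T. Wertz, arXiv:1305.1618.
11. J.-M. Combes, F. Germinet, A. Klein, J. Stat. Phys. **135**, 201 (2009).
12. S. Ghosh, L. Goldstein, Probab. Theory Relat. Fields **149**, 271 (2011); R. Arratia, P. Baxendale, ibid. **162**, 411 (2015).
13. L. Erdős, B. Schlein, H.-T. Yau, Invent. Math. **185**, 75 (2011).
14. P. Bourgade, K. Mody, M. Pain, Commun. Math. Phys. **390**, 1017 (2022).
15. M. Erbar, M. Huesmann, T. Leblé, Commun. Pure Appl. Math. **74**, 615 (2021).
16. P. Bourgade, J. Huang, arXiv:2607.07617; T. Assiotis, arXiv:2609.06832.
17. B. Simon, T. Spencer, Commun. Math. Phys. **125**, 113 (1989).
18. M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, G. Stolz, Invent. Math. **163**, 343 (2006).
19. Y. Brenier, Commun. Pure Appl. Math. **44**, 375 (1991); R. J. McCann, Adv. Math. **128**, 153 (1997).
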